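# The Order of the Phase Transition for the Contact Process with Gap Dependent Infection Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\sigma$-process is a contact process on $\mathbb Z$ in which an interval of $\ell$ healthy sites is infected from each end at rate $\lambda(1+a\ell^{-\sigma})$. Ginelli, Hinrichsen, Livi, Mukamel and Politi predicted in 2005 that the order of its phase transition changes at $\sigma=1$. We prove that this is the threshold. When $\sigma>1$ the stationary density vanishes at the critical point for every $a$. When $\sigma\le1$ it is positive at the critical point for all $a$ above an absolute constant. It is also positive for any $a>0$ once $\sigma$ is small enough, so arbitrarily weak perturbations of the contact process can have a first order transition.

## 1 Introduction

In this paper we find the decay exponent at which the transition of a one-dimensional contact process with long range rates changes order, confirming the threshold predicted by Ginelli, Hinrichsen, Livi, Mukamel and Politi in [14]. The state of their model, the $\sigma$-process, is a set $\xi_t\subseteq\mathbb Z$ of infected sites. A *gap* is a maximal interval of healthy sites. Infected sites recover at rate $1$. An infected site next to a gap of length $\ell$ infects its neighbor in that gap at rate
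$$b(\ell)=\lambda(1+a\ell^{-\sigma}),\qquad b(\infty)=\lambda, \tag{1}$$
where $\lambda,\sigma>0$ and $a\ge0$. The case $a=0$ is the standard contact process, whose critical value we call $\lambda_{cp}$.

Since $b$ is non-increasing, the process is attractive. Started from $\mathbb Z$ it therefore converges to an upper invariant measure $\nu$. We set
$$\rho(\lambda)=\nu(0\in\xi),\qquad \lambda_c=\lambda_c(a,\sigma)=\inf\{\lambda:\rho(\lambda)>0\}.$$
The function $\rho$ is non-decreasing and is a decreasing limit of continuous functions, so it is right continuous. The transition is *continuous* if $\rho(\lambda_c)=0$ and *first order* if $\rho(\lambda_c)>0$.

Hinrichsen in [16] argued that short range systems of this kind cannot have a first order transition in one dimension. At coexistence the ends of a gap would perform unbiased random walks, and gaps would take over. Ginelli et al. in [14] introduced the rates (1) as a model of nonequilibrium wetting. From a mean field calculation and simulations they predicted a first order transition for $0<\sigma<1$ and a continuous one for $\sigma>1$; see also the review [17]. Fiore and de Oliveira in [11, 12] gave further numerical evidence. To our knowledge neither half of the prediction had been proved for any $a>0$.

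Bezuidenhout and Grimmett in [3] proved continuity when $a=0$. Bezuidenhout and Gray in [2] extended their method to finite range attractive systems, and Durrett in [7] extended it to the $k$-creation models. These theorems concern survival from a finite set, which determines $\rho$ for the contact process through self-duality. The $\sigma$-process is not additive and has no such duality. In the other direction, some reversible nearest particle systems have a nontrivial invariant measure at their critical point, given by an explicit renewal measure [19, Chapter VII]. The $\sigma$-process is not reversible. Durrett's preprint [6] treats discontinuous transitions produced by a different mechanism, fast stirring.

As $\sigma\to0$ the model becomes the boundary modified contact process of Durrett and Schinazi [10], in which only the infinite gaps have a different rate. Andjel and Rolla in [1] showed that raising this rate by any $\varepsilon>0$ makes the critical contact process survive. Heeszel in [15] showed that the right edge then has speed at least $\varepsilon$, and we use that speed estimate, with the opposite sign, in Section 6.4.

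We will need the following facts on the standard contact process. Apart from the last claim, which is from [9], they come from [4, 8, 18] and are collected in [19, Chapter VI].

**Lemma 1** (Durrett, Griffeath, Holley, Liggett, Liu). *Consider the contact process with rate $\lambda$, and let $r_t$ be its rightmost infected site when started from $(-\infty,0]$.*

*(a) We have $\lambda_{cp}\le2$.*

*(b) If $A$ is infinite and bounded above, adding the site $\max A+1$ to the initial set $A$ increases the rightmost infected site at time $t$ by at least $1$ in expectation.*

*(c) The limit $\alpha=\lim\mathbb E r_t/t$ is positive exactly when $\lambda>\lambda_{cp}$. In that case $\mathbb P(r_t\le\alpha t/2)\le Ce^{-ct}$, and the process on an interval of $n$ sites, started fully infected, has mean extinction time at least $ce^{cn}$.*

We also use the usual comparison with oriented percolation [5, 20].

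**Lemma 2** (Durrett; Liggett, Schonmann, Stacey). *For each $k$ there is $\delta>0$ such that the following holds. In any $k$-dependent oriented site percolation on $\{(i,j):i+j\text{ even}\}$ whose sites are open with probability at least $1-\delta$, we have $\inf_n\mathbb P\big((0,0)\to(0,2n)\big)>0$.*

## 2 Main Results

We first state the continuous half of the prediction.

**Theorem 1.** *If $\sigma>1$, then $\rho(\lambda_c)=0$ for every $a\ge0$.*

The next theorem shows that the condition $\sigma>1$ is sharp. It includes the borderline case $\sigma=1$.

**Theorem 2.** *There is an absolute constant $a_0$ such that $\rho(\lambda_c)>0$ whenever $0<\sigma\le1$ and $a\ge a_0$.*

Thus the family with exponent $\sigma$ contains a first order transition if and only if $\sigma\le1$. For slowly decaying rates no lower bound on $a$ is needed.

**Theorem 3.** *For every $a>0$ there is $\sigma_0(a)>0$ such that $\rho(\lambda_c)>0$ whenever $0<\sigma\le\sigma_0(a)$.*

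All three proofs restart the process from a fully infected half line. Restarting at the right edge gives an upper bound by attractiveness. We show that restarting a short distance behind the edge gives a lower bound once old gaps have closed, so that the edge lies between two random walks.

For Theorem 1 we assume $\rho(\lambda_c)>0$ and deduce that the edge converges to Brownian motion without drift. A gap of length $\ell$ then lives for a time of about $\ell^2$. When $\sigma>1$ this is too short for the extra rate to be felt, and large gaps multiply. For Theorems 2 and 3 we show that raising the rate at the edge by $\varepsilon$ creates a drift of order $\varepsilon$, which closes large gaps at every scale.

We do not address the prediction of [14] that the critical exponents for $\sigma>1$ are those of directed percolation. The constants $a_0$ and $\sigma_0$ are not explicit, and the region $a<a_0$, $\sigma_0(a)<\sigma\le1$ remains open. We do not expect a first order transition in all of this region. Simulations of a variant of the model in [12] suggest that the crossover moves to smaller $\sigma$ as $a$ decreases.

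## 3 Notation and Conventions on Constants

The constants $c,C>0$ may change from line to line, while numbered constants stay fixed. Real numbers used as sites or lengths are rounded to integers.

A *rate function* is any non-increasing map $b:\{1,2,\dots,\infty\}\to(0,\infty)$. We allow $b(\infty)<\lim_\ell b(\ell)$.

We write $\xi^{A,s}_t$ for the process started from $A$ at time $s$, and put $\Xi^s_t=\xi^{\mathbb Z,s}_t$ and $\Xi_t=\Xi^0_t$. The right and left edges are
$$\mathcal R^{x,s}_t=\max\xi_t^{(-\infty,x],s},\qquad \mathcal L^{x,s}_t=\min\xi_t^{[x,\infty),s},\qquad r_t=\mathcal R^{0,0}_t.$$
We also set
$$M_t=\max_{u\le t}r_u,\qquad D_t=-\min_{u\le t}r_u,$$
$$\mu(t)=\mathbb Er_t,\qquad v(t)=(\operatorname{Var}r_t)^{1/2},\qquad w(t)=\mathbb EM_t.$$

## 4 Graphical Construction & Ancestry of Gaps

### 4.1 Restarting at the Right Edge

Each site carries a rate $1$ Poisson process of recovery marks. Each directed edge carries a Poisson process of arrows with labels $y>0$, of intensity $dt\,dy$. An arrow from an infected site into a gap of length $\ell$ transmits the infection if $y\le b(\ell)$.

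The process is increasing in the initial set, the rate function and the arrows, and decreasing in the recovery marks. The Harris–FKG inequality holds for this order.

The edge $r$ jumps by $+1$ at rate $b(\infty)$ and jumps to the left at rate $1$. Up to time $t$ it depends only on marks to the right of the largest site $x\le0$ with no recovery mark in $[0,t]$. Hence $r_t$ has all moments, and $\mu(t)$ is continuous under pointwise convergence of $b$.

The next coupling goes back to Durrett [4], and was used for the boundary modified process in [15, 21].

**Lemma 3.** *Let $\xi$ be a copy of the process. The process started at time $s$ from $\xi_s\cap(-\infty,x]$ agrees with $\xi$ at and to the left of its own right edge. Moreover, until the two edges first cross,*
$$\xi^{[y,x],s}_t=\Xi^s_t\cap[\mathcal L^{y,s}_t,\mathcal R^{x,s}_t].$$

*Proof.* Every mark preserves these identities. A finite gap of the smaller process is also a gap of the larger one, so it accepts the same arrows. An arrow that advances an edge has label at most $b(\infty)$, so its target is then infected in the larger process too. ∎

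For $t>0$ and $h\ge0$ let $y_0=0$ and $y_{j+1}=\mathcal R^{y_j,jt}_{(j+1)t}-h$. Define
$$S^{t,h}_u=\mathcal R^{y_j,jt}_u\qquad\text{for }jt\le u<(j+1)t .$$
This process joins independent copies of $(r_u)_{u\le t}$ and steps back by $h$ after each one. For $h=0$ it is the reset process of [4]. Put
$$\delta(t,T,h)=\mathbb P\big(r_u<\mathcal R^{r_t-h,t}_u\text{ for some }u\in[t,T]\big).$$
Attractiveness, and a union bound over consecutive restarts, give
$$r\le S^{t,0},\qquad \mathbb P\big(r\ge S^{t,h}\text{ on }[0,Kt]\big)\ge1-K\delta(t,Kt,h). \tag{2}$$
The upper bound by a restarted edge also holds at stopping times. It shows that $\mu$ and $w$ are subadditive. The function $w$ is also continuous.

### 4.2 Ancestors of a Gap

A gap shrinks when one of its end sites is infected, and *closes* when its last site is. It grows when a neighboring site recovers, and then merges with the gap beyond that site if there is one. A recovery between two infected sites creates a new gap.

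Gaps never split, so a gap has at most one *descendant* at each later time, of which it is an *ancestor*. The *history* of a gap is the set of space-time points covered by it and its ancestors. We use two simple properties.

- If $\xi\subseteq\xi'$, each gap of $\xi'$ lies in a gap of $\xi$, and this inclusion passes to descendants.
- If $\xi$ contains a half line process with right edge $\mathcal R$, then a gap of $\xi$ to the right of $\mathcal R$ stays to its right. This is because $\mathcal R$ is always infected and moves right only by unit steps. The mirror statement holds for left edges.

**Lemma 4.** *Let $G$ be a gap of $\xi_u$ and let $s<u$. The ancestors of $G$ during $[s,u]$ do not change if at time $s$ we fill all gaps that are not ancestors of $G$. They also do not change if we erase recovery marks outside the history of $G$. In particular:*

*(a) If $G$ has ancestors at time $s$ and all of them lie in $(y,x)$, then $\mathcal L^{x,s}-\mathcal R^{y,s}\ge2$ on $[s,u]$.*

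*(b) If $G=(z,\infty)$ and all its ancestors at time $s$ lie in $(y,\infty)$, then $z\ge\mathcal R^{y,s}_u$.*

*(c) If $G$ has no ancestor at time $s$, then it is a gap of $\Xi^s_u$ with the same history.*

*Proof.* The modified process contains $\xi$. We go through the finitely many marks that affect ancestors of $G$ in order of time, and check that every ancestor remains a gap of the modified process.

An ancestor has the same length in both processes, so it accepts the same arrows. Now suppose a recovery at a site $z$ creates or extends an ancestor. Each neighbor of $z$ is either infected in $\xi$, and hence in both processes, or belongs to an ancestor. So the resulting gap is the same in both.

In (a) and (b) the modified process contains the stated half line processes, and in (c) it equals $\Xi^s$. ∎

### 4.3 Tail Bounds for the Right Edge

**Lemma 5.** *For any rate function, $\mathbb P\big(M_t\ge x(w(t)+1)\big)\le Ce^{-cx}$ with absolute constants. If $\mu(t)\ge0$, then the same bound holds for $D_t$, and for integers $K\ge2$,*
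$$w(Kt)\le K\mu(t)+2\sqrt K\,v(t)+C(w(t)+1)\log K. \tag{3}$$

*Proof.* Write $w=w(t)$. Restarting when $r$ first hits $j$ gives
$$\mathbb P(M_t\ge j+k)\le\mathbb P(M_t\ge j)\,\mathbb P(M_t\ge k). \tag{4}$$
With Markov's inequality this proves the first claim.

Let $x>w$. Restarting when $r$ first falls to $-x$ or below gives $0\le\mu(t)\le w+(w-x)\mathbb P(D_t\ge x)$. Hence $\mathbb P(D_t\ge x)\le w/(x-w)$.

Take $x=\lceil10(w+1)\rceil$. With probability at least $1/2$, neither edge of the process started from $[-x,x]$ moves by $x$ before time $t$. This event depends only on marks in $[-2x,2x]$, so its translates by $-5jx$, $j\ge1$, are independent. The $j$th translate implies $D_t\le5jx$, which gives the tail of $D_t$.

Finally, by (2), $M_{Kt}$ is at most $\max_{j<K}y_j$ plus the maximum of $K$ copies of $M_t$. Doob's inequality and the first claim give (3). ∎

**Lemma 6.** *For the rates (1) we have $1\le\lambda_c\le2$. At $\lambda=\lambda_c$ we have $\mu(t)\ge0$ for all $t$.*

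*Proof.* Suppose $\mu(t)<0$ for some $\lambda$ and $t$. The same then holds for the rate function $\max(b,\beta)$ if $\beta>\lambda$ is close to $\lambda$. For these larger rates, (2) gives $r_u\to-\infty$ almost surely.

All long gaps now have rate $\beta$. So the ends of a long gap in an otherwise infected line move as two independent edges for as long as it stays long. With positive probability such a gap grows to cover $\mathbb Z$. Since $\Xi_1$ contains any given interval in a gap with positive probability, we get $\nu(\{\emptyset\})>0$. This forces $\rho(\lambda)=0$, since otherwise $\nu(\,\cdot\mid\xi\ne\emptyset)$ would be an invariant measure of larger density.

Thus $\mu(t)\ge0$ for $\lambda>\lambda_c$, and by continuity also at $\lambda_c$. We have $\lambda_c\le\lambda_{cp}\le2$ by comparison, and $\lambda_c\ge1$ because $\mu(t)\le(\lambda-1)t$. ∎

## 5 Continuity of the Transition when $\sigma>1$

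Throughout this section $\lambda=\lambda_c$, and we assume that $\rho(\lambda_c)>0$. Then $\nu(\{\emptyset\})=0$, so
$$f(h):=\sup_t\mathbb P(\Xi_t\cap[-h,h]=\emptyset)\longrightarrow0\qquad\text{as }h\to\infty .$$
The condition $\sigma>1$ is used only in Section 5.3.

### 5.1 Closing Old Gaps

**Lemma 7.** *We have $w(t)\to\infty$, and $\sup_tr_t=\infty$ almost surely. There is $p>0$ such that for large $t$ and $0<x-y\le w(t)/4$,*
$$\mathbb P\big(\mathcal L^{x,0}_u-\mathcal R^{y,0}_u\le1\text{ for some }u\le t\big)\ge p.$$

*Proof.* If $w$ were bounded, then $r$ would be almost surely bounded by Lemma 5. This is impossible, since in each unit of time $r$ has a fixed positive chance to advance by any given amount. As $w\to\infty$, (4) forces $\mathbb P(\sup r\ge k)=1$ for all $k$.

The two edges use disjoint marks until they meet. So it suffices to take independent copies $r,r'$ and bound the probability that $r+r'$ reaches $w/4$ by time $t$, where $w=w(t)$.

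By Lemma 5 and the Paley–Zygmund inequality, $\mathbb P(M_t\ge w/2)\ge c$. For $u\le t$ let $\pi=\mathbb P(r'_u\ge-w/4)$. The Cauchy–Schwarz inequality gives
$$0\le\mu(u)\le-(1-\pi)w/4+Cw\sqrt\pi,$$
so $\pi\ge c$. We apply this at the time when $r$ first reaches $w/2$. ∎

**Lemma 8.** *There are times $\tau=\tau(m)$ with $w(\tau)=o(m)$ as $m\to\infty$ such that, for every fixed $K$,*
$$\sup_{s\ge0}\mathbb P\big(\Xi_{s+\tau}\text{ and }\Xi^s_{s+\tau}\text{ differ in }[-Km,Km]\big)\longrightarrow0 .$$

*Proof.* We first show that a gap is unlikely to lie far from its ancestors. Fix $s<u$. Let $A$ be the event that some gap of $\Xi_u$ meeting $(-\infty,h]$ has an ancestor at time $s$ meeting $[3h,\infty)$. Let $A'$ be its mirror image about $2h$.

Gaps keep their order until they merge. So on $A\cap A'$ the two gaps at time $u$ coincide and contain $[h,3h]$. Both events are decreasing, and the FKG inequality gives
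$$\mathbb P(A)\le\sqrt{f(h)}. \tag{5}$$

Fix an integer $J$. Choose $t$ with $w(t)=m/J^2$, and put $\tau=Jt$ and $h=\lfloor w(t)/24\rfloor$. Then $w(\tau)\le m/J$.

Suppose the two processes differ in $[-h,h]$. By Lemma 4(c), some gap of $\Xi_{s+\tau}$ meeting $[-h,h]$ has an ancestor at time $s$. By (5), outside an event of probability $2J\sqrt{f(h)}$, all its ancestors at the times $s+jt$, $0\le j<J$, lie in $(-3h,3h)$. Lemma 4(a) then shows that for each $j$, the edges started from $\pm3h$ at time $s+jt$ stay at distance at least $2$ for a time $t$.

These $J$ events are independent, and each has probability at most $1-p$ by Lemma 7. Covering $[-Jm,Jm]$ by translates of $[-h,h]$, we see that the processes differ in $[-Jm,Jm]$ with probability at most
$$CJ^3\big((1-p)^J+2J\sqrt{f(h)}\big).$$
We complete the proof by letting $J\to\infty$ slowly with $m$. ∎

**Lemma 9.** *Let $m\to\infty$ along a sequence, and let $s\le T$ depend on $m$. Suppose $D_T/m$ is tight. Then for fixed $B>0$ and $\eta\in(0,1)$,*
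$$\mathbb P\big(r_u\ge\mathcal R_u^{(r_s\wedge Bm)-\eta m,\,s}\text{ for all }u\in[s,T]\big)\longrightarrow1 .$$

*Proof.* Let $\xi=\xi^{(-\infty,0],0}$ and $y=r_s\wedge Bm$, and take $\tau$ from Lemma 8. By Lemma 5, an edge started at a given point moves by $o(m)$ in probability during a time $2\tau$. Fix a large $K$ and work on the event $r_s\ge-Km/2$. The claims below hold with probability tending to $1$.

We first claim that $r\ge y-\eta m/2$ on $[s,s+\tau]$. This is immediate if $s\le\tau$. Otherwise start processes at time $s-\tau$ from the intervals $[-Km,x]$, where $x$ runs over a grid of mesh $\eta m/8$ in $[-3Km/4,Bm]$. Their number is bounded, so all their edges stay within $\eta m/8$ of their starting points until time $s+\tau$. Choose $x\in[y-\eta m/4,\,y-\eta m/8]$. By Lemmas 3 and 8 the corresponding process is contained in $\xi$ at time $s$, and hence at all later times. This proves the claim, and with it the stated inequality on $[s,s+\tau]$.

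Next start a process at time $s$ from $[-Km,y-\eta m]$. By the claim and Lemmas 3 and 8, it is contained in $\xi$ from time $s+\tau$ on. Its right edge equals $\mathcal R^{y-\eta m,s}$ up to time $T$, unless one of its edges retreats by $Km/8$.

The total failure probability is thus at most $3\mathbb P(D_T\ge Km/8)+o(1)$. We now let $K\to\infty$. ∎

Take $m=w(t)$. Lemma 5 and subadditivity make $r_t/m$ and $D_{Kt}/m$ tight. Therefore, for fixed $K$ and $\eta$,
$$\delta\big(t,Kt,\eta w(t)\big)\longrightarrow0\qquad\text{as }t\to\infty. \tag{6}$$

### 5.2 Brownian Limit for the Right Edge

**Lemma 10.** *We have $\mu(t)=o(w(t))$.*

*Proof.* Suppose $\mu(t)\ge\kappa w(t)$ along a sequence $t\to\infty$, where $\kappa>0$. Put $T=Kt$, $N=K\mu(t)/4$ and $I=[-N,N]$. We use (2) and (6) with $\eta=\kappa/100$, together with Lemma 5 and Kolmogorov's inequality. They show that
$$\sup_{u\le2T}|r_u-4Nu/T|\le N/4 \tag{7}$$
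with probability as close to $1$ as we wish, if we take first $K$ and then $t$ large.

Let $E$ be the following event. The processes $\xi^{I,0}$ and $\xi^{I\pm2N,T}$ stay nonempty and inside $[-10N,10N]$ up to time $2T$, and
$$\xi^{I,0}_{2T}\supseteq\xi^{I-2N,T}_{2T}\cup\xi^{I+2N,T}_{2T}.$$
Apply (7) to all six edges. At time $2T$ the edges of $\xi^{I,0}$ lie outside $[-8N,8N]$, and the other four lie inside. By Lemma 8, $\Xi_{2T}$ and $\Xi^T_{2T}$ agree on this interval with high probability. Lemma 3 now shows that $\mathbb P(E)$ is as close to $1$ as we wish.

The event $E$ depends on marks in a bounded box, so its probability remains large for some $\lambda<\lambda_c$. For this $\lambda$, call $(i,j)$ open if the translate of $E$ by $(2iN,jT)$ occurs. If an open path joins $(0,0)$ to $(i,j)$, then by induction $\Xi_{(j+1)T}\supseteq\xi^{I+2iN,jT}_{(j+1)T}$. By Lemma 2, $\Xi$ meets $[-10N,10N]$ at arbitrarily late times with probability bounded below. Hence $\rho(\lambda)>0$, which contradicts $\lambda<\lambda_c$. ∎

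**Lemma 11.** *There is $c>0$ such that $w(t)\ge t^c$ for arbitrarily large $t$.*

*Proof.* Let $t(m)=\inf\{t:\mathbb P(|r_t|>m)\ge1/20\}$. Restarting when $r$ first falls below $-2m$ gives
$$\mathbb P(D_u>2m)\le1/19\qquad\text{for }u<t(m). \tag{8}$$

We first show that $t(m)$ is finite. If not, then by (8) the process started from $[-2m,2m]$ has positive probability of keeping $0$ between its edges forever. It follows that from any configuration, the right edge has a fixed positive chance of never falling below its present position. Since $\sup r=\infty$, Lévy's zero-one law gives $r_t\to\infty$. This contradicts $t(m)=\infty$.

We next show that $t(2m)/t(m)$ is bounded for large $m$. Suppose it tends to infinity along a sequence. Write $t=t(m)$ and fix $K$. We claim that $\pi:=\mathbb P(D_{Kt}>7m)\to0$.

If not, pass to a subsequence on which $n=\lceil1/\pi\rceil$ is bounded. For $j<n$, let $E_j$ be the event that $\mathcal R^{2m,jKt}$ falls below $-5m$ within time $Kt$. These events are independent and have probability $\pi$. Each $E_j$ is independent of $\{r_{jKt}\le2m\}$, and together the two events imply $D_{nKt}>4m$. Hence
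$$\mathbb P(D_{nKt}>4m)\ge1-e^{-1}-n\pi/20>1/2,$$
which contradicts (8) for $2m$. This proves the claim.

Along a subsequence, $r_t/m$ converges in law to a variable $X\in[-7,\infty]$ with $\mathbb P(|X|\ge1)\ge1/20$. By the claim, Lemma 9 applies. We use (2), truncating the increments of the lower walk at $Bm$, and then let $B\to\infty$ and $\eta\to0$. This shows that $r_{Kt}/m$ converges in law to a sum of $K$ independent copies of $X$. For large $K$ this sum lies outside $[-2,2]$ with probability above $1/2$. So $t(2m)\le Kt$, a contradiction.

Thus $t(m)\le m^C$ for large $m$. Since $\mu\ge0$, we also have $m/20\le\mathbb E|r_{t(m)}|\le2w(t(m))$, which proves the lemma. ∎

**Lemma 12.** *As $T\to\infty$, the process $(r_{uT}/w(T))_{u\ge0}$ converges in law to $\sqrt{\pi/2}\,W$, where $W$ is standard Brownian motion. Moreover $w(KT)/w(T)\to\sqrt K$ for every $K$, so $w(T)=T^{1/2+o(1)}$.*

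*Proof.* If $v=o(w)$, then (3) and Lemma 10 give $\limsup_tw(Kt)/w(t)\le C\log K$ for every $K$. This implies $w(t)=t^{o(1)}$, which contradicts Lemma 11. So for some $\kappa\in(0,1)$ the set $\mathcal T=\{t:v(t)\ge\kappa w(t)\}$ is unbounded.

Fix $K$ and let $t\to\infty$ in $\mathcal T$. By (2) and (6) there is $h=o(w(t))$ such that $S^{t,h}\le r\le S^{t,0}$ on $[0,K^3t]$ with probability tending to $1$. After division by $v(t)$, the steps of both bounds have mean $o(1)$ and variance $1$. By Lemma 5, the oscillations within each step have uniform exponential tails.

So the invariance principle applies to both bounds when $t\to\infty$ and then $K\to\infty$. Two ordered processes with the same continuous limit law are asymptotically equal. In this iterated limit we therefore have
$$\Big(\frac{r_{uK't}}{\sqrt{K'}\,v(t)}\Big)_{u\ge0}\Rightarrow W\qquad\text{uniformly over real }K'\in[K,K^2]. \tag{9}$$

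Since $\mathbb P(M_T\ge w(T)/2)\ge c$, the ratio $w(K't)/(\sqrt{K'}v(t))$ stays bounded. Lemma 5 then gives convergence of moments:
$$\frac{v(K't)}{\sqrt{K'}\,v(t)}\to1,\qquad \frac{w(K't)}{\sqrt{K'}\,v(t)}\to\sqrt{2/\pi}. \tag{10}$$

In particular there is $K_0$ such that $K_0t\in\mathcal T$ for all large $t\in\mathcal T$. So $\mathcal T$ contains a geometric sequence. For any $K\ge K_0$, every large $T$ can then be written as $K't$ with $t\in\mathcal T$ and $K'\in[K,K^2]$. The first claim follows from (9) and (10), and the second from uniform integrability. ∎

### 5.3 Proof of Theorem 1

Let $\sigma>1$. Put $I_t=[-2w(t),2w(t)]$ and $p(t)=\mathbb P(\Xi_t\cap I_t=\emptyset)>0$. Then $p(t)\le f(2w(t))\to0$, and we will contradict this.

Fix a large even $K$. For $1\le j\le K/2$, let $F_j$ be the event that the process started from $\mathbb Z\setminus I_t$ at time $jt$ has no infected site in $I_{Kt}$ at time $Kt$.

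Follow the descendant of the gap $I_t$ until time $Kt$, or until its length falls below $w(t)$. During this period its ends are infected at rates in $[\lambda,\lambda+\varepsilon]$, where $\varepsilon=\lambda a\,w(t)^{-\sigma}$. Compare this with the process in which both rates equal $\lambda$. By Girsanov's formula for jump processes, the relative entropy between the two laws is at most
$$2Kt\varepsilon^2/\lambda\le t^{1-\sigma+o(1)}\longrightarrow0,$$
where we used Lemma 12. So their total variation distance tends to $0$.

With both rates equal to $\lambda$, the ends of the gap move as independent edges. Measure space in units of $w(t)$ and time in units of $t$. The ends then converge to independent Brownian motions started at $\pm2$, whose sum and difference are independent. By the reflection principle, with probability at least $c/\sqrt K$ they stay more than $1$ apart for time $K-j$ and finish on opposite sides of $[-3\sqrt K,3\sqrt K]$. Hence $\mathbb P(F_j)\ge c/\sqrt K$ for large $t$, with $c$ independent of $K$.

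The events $E_j=\{\Xi^{(j-1)t}_{jt}\cap I_t=\emptyset\}$ are independent and have probability $p(t)$. The event $F_j$ is independent of $E_1,\dots,E_j$, and $E_j\cap F_j$ implies $\Xi_{Kt}\cap I_{Kt}=\emptyset$. Splitting according to the first $j$ for which $E_j$ occurs, we get
$$p(Kt)\ge\frac c{\sqrt K}\Big(1-(1-p(t))^{K/2}\Big)\ge c'\min\Big(\sqrt K\,p(t),\frac1{\sqrt K}\Big).$$
Choose $K$ with $c'\sqrt K\ge1$. Then for large $t$ the sequence $p(K^nt)$ is bounded away from $0$. This contradiction shows that $\rho(\lambda_c)=0$. ∎

## 6 First Order Transitions when $\sigma\le1$

Throughout this section $b$ is the rate function (1) at $\lambda=\lambda_c$, and $\Xi$ has rates $b$.

### 6.1 Bounding Sizes of Gaps

The *width* of a gap's history is the number of sites it visits, and its *duration* is the length of time it spans. The *size* of the gap is the larger of the width and the square root of the duration.

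For an integer $L\ge2$ let $Q(L)=[-2L,2L]\times[0,2L^2]$. Start the process from $\mathbb Z$ and erase the recovery marks outside $Q(L)$. Let $B(L)$ be the event that some gap reaches size $L$ by time $2L^2$, and put $q(L)=\mathbb P(B(L))$. We write $Q_{ij}$ and $B_{ij}$ for the translates of $Q(L)$ and $B(L)$ by $(iL,jL^2)$.

Call a gap *$L$-minimal* if it has size at least $L$ and all its earlier ancestors have size less than $L$. Every gap of size at least $L$ is $L$-minimal or descends from such a gap. The history of an $L$-minimal gap has width at most $2L$ and duration at most $L^2$, so it lies in some $Q_{ij}$. By Lemma 4 and monotonicity, $B_{ij}$ then occurs.

Let $\mathcal B$ be the set of rate functions $b'$ with $b'(\ell)\ge b(\ell)$ for finite $\ell$ and $\beta:=b'(\infty)\in[1/2,3]$. From now on the edges and the quantities $\mu,v,w,\delta$ refer to some $b'\in\mathcal B$. By Lemma 3, the finite gaps of a half line process with rates $b'$ lie inside gaps of $\Xi$.

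**Lemma 13.** *(a) For $X,T\ge1$, the probability that some gap of $\Xi$ of size at least $L$ meets $[-X,X]$ by time $T$ is at most $C(X+LT)T\,q(L)+Ce^{-cT}$.*

*(b) Let $r'$ be the right edge of a process with rates $b'$ whose finite gaps lie inside gaps of $\Xi$. Suppose that up to time $T$ the site $r'-1$ never lies in a gap of $\Xi$ of size at least $L$. Then all jumps of $r'$ have length at most $L$. If also $r'$ makes at most $J\ge1$ jumps in $[s,s+L^2]$, then $r'_u\ge\mathcal R_u^{r'_s-LJ,\,s}$ for $u\in[s,T]$.*

*Proof.* (a) Put $Y=X+6LT$, and obtain $\Xi'$ from $\Xi$ by erasing the recovery marks outside $[-2Y,2Y]$. Unless one of at most $CYT$ events $B_{ij}$ occurs, all gaps of $\Xi'$ up to time $T$ have size less than $L$.

With the same erased marks, start a process from $[-Y,Y]$. Outside an event of probability $Ce^{-cT}$, each of its edges makes at most $4T$ jumps, and so moves by at most $4LT$. This process is then unaffected by the erasure. By Lemma 3, $\Xi$ and $\Xi'$ agree on $[-X-2L,X+2L]$ up to time $T$, which proves (a).

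(b) The bound on jumps is clear. Suppose a finite gap with an ancestor at time $s$ merges with the infinite gap. Its size is less than $L$, so this happens before time $s+L^2$, and its history lies within distance $L-1$ of the edge just before the merger. Thus all ancestors of the infinite gap at time $s$ lie in $(r'_s-LJ,\infty)$. We now apply Lemma 4(b). ∎

### 6.2 Response of the Right Edge to a Boost

Let $N_u$ count the rightward jumps of $r$ up to time $u$, and put
$$\chi(u)=\operatorname{Cov}(r_u,N_u)/\beta .$$
The process $N$ is Poisson with rate $\beta$, and we may treat it as a separate clock driving the edge. Lowering $\beta$ to $\beta-\varepsilon$ then multiplies the law by $Z=(1-\varepsilon/\beta)^{N_u}e^{\varepsilon u}$. Write $\mu^\varepsilon(u)$ for the resulting mean of $r_u$.

If $y=\varepsilon^2u/\beta\le1$, a direct computation gives
$$\mathbb E\big(Z-1+\varepsilon(N_u-\beta u)/\beta\big)^2=e^y-1-y\le y^2 .$$
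By the Cauchy–Schwarz inequality,
$$|\mu(u)-\mu^\varepsilon(u)-\varepsilon\chi(u)|\le v(u)\,\varepsilon^2u/\beta. \tag{11}$$

Call a time $s$ *tame* if $q(L)\le s^{-10}$ for some $2\le L\le s^{1/32}$.

**Lemma 14.** *There is an absolute constant $s_1$ such that for tame $s\ge s_1$ and $b'\in\mathcal B$,*
$$\delta(s,s^{3/2},s^{1/8})\le s^{-5}. \tag{12}$$
*If also $\mu(2s)\ge0$, then*
$$|\mu(2s)-2\mu(s)|\le2s^{1/8},\qquad v(2s)\le\sqrt2\,v(s)+2s^{1/8}, \tag{13}$$
$$|\chi(2s)-2\chi(s)|\le Cs^{7/8}+Cs^{1/4}\big(v(s)+v(2s)\big). \tag{14}$$

*Proof.* The edge jumps at rate at most $4$. Outside an event of probability $o(s^{-5})$, it makes at most $5s^{3/2}$ jumps by time $s^{3/2}$, and at most $J=s^{1/12}$ jumps in $[s,s+L^2]$. Since $LJ\le s^{1/8}$, Lemma 13 with $X=s^2$ and $T=s^{3/2}$ gives (12).

Suppose $\mu(2s)\ge0$. Then $\mu(s)\ge0$ and $\beta\ge1$. By Lemma 5, $r_s$ and $r_{2s}$ have $L^8$ norms at most $Cs$.

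Put $h=s^{1/8}$. By (2) and (12) there are variables $U$ and $V$, each a sum of two independent copies of $r_s$, such that $r_{2s}\le V$ and $\mathbb P(r_{2s}<U-h)\le s^{-5}$. By Hölder's inequality, $U'=\min(U-h,r_{2s})$ is within $h+1$ of $U$ in $L^2$.

Now couple $U'$, $r_{2s}$ and $V$ through their quantile functions. This coupling keeps their order and minimizes $L^2$ distances. It therefore gives $\|V-r_{2s}\|_2\le\|V-U'\|_2\le h+1$, which proves (13).

Take $\varepsilon=s^{-3/4}$. The argument for (13) used only (12) and $L^4$ bounds of order $s$. These bounds persist when $\beta$ is lowered by $\varepsilon$, because $\mathbb EZ^2\le C$. So the first inequality in (13) also holds for $\mu^\varepsilon$. We subtract the two versions, apply (11) at times $s$ and $2s$, and divide by $\varepsilon$ to get (14). ∎

To make use of (14) we need one scale at which $\chi$ exceeds the error term.

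**Lemma 15.** *Fix $C_0,c_0>0$, and let $s$ be large in terms of them. If $q(L)\le C_0e^{-c_0L}$ for $2\le L\le s$, then $\chi(s)\ge s^{9/10}$ for every $b'\in\mathcal B$ with $\beta\ge1$.*

*Proof.* Let $r^{(u)}$ be the edge obtained by infecting the site $r_u+1$ at time $u$ and continuing with the same marks. Then $r^{(u)}\ge r$. By the Mecke formula and the Markov property,
$$\chi(s)=\int_0^s\mathbb E\big(r^{(u)}_s-r_s\big)\,du .$$
We show that the integrand is at least $s^{-o(1)}$, uniformly for $u\le s/2$. Put $x=r_u$ and $u'=u+1$, and set
$$L_1=(\log s)^2,\quad \tau=L_1^2,\quad m=(\log s)^7,\quad L_2=(\log\log s)^2,\quad n=2L_2^4 .$$

Let $E$ be the event that during $[u,u']$ the following hold:

- No site of $[x-n,x+1]$ has a recovery mark.
- No arrow with label at most $3$ points right from $x$ or from $x+1$.
- For each $i\le n$, the $i$th of $n$ equal subintervals contains an arrow from $x-i+1$ to $x-i$ with label at most $1$.

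This event is independent of the past and has probability at least $e^{-Cn\log n}=s^{-o(1)}$. Given $E$, we have $r_{u'}=x$. Also, given $E$, the boosted process at time $u'$ stochastically dominates the unconditioned set
$$A=\big(\Xi_{u'}\cap(-\infty,x]\big)\cup[x-n,x+1].$$

Let $r'$ be the edge started from $A$ at time $u'$, and let $\phi$ be truncation to $[-s^2,s^2]$. We obtain
$$\mathbb E\big(r^{(u)}_s-r_s\big)\ge\mathbb P(E)\Big(\mathbb E\phi(r'_s-x)-\mathbb E\phi(r_{s-u'})\Big). \tag{15}$$
It remains to show that the bracket tends to $1$. We do this by comparing $r'$ with $r''=\mathcal R^{x+1,u'}\ge r'$.

Let $G$ be the event that both of the following hold. No gap of $\Xi$ of size at least $L_1$ meets $[-s^2,s^2]$ by time $s$. Each of $r,r',r''$ makes at most $(\log s)^5$ jumps in every subinterval of $[0,s]$ of length $\tau$. Lemma 13(a) gives $\mathbb P(G^c)=o(s^{-2})$. On $G$ each of these edges moves by at most $m$ in time $\tau$. In particular $\mathbb E\phi(r''_s-x)-\mathbb E\phi(r_{s-u'})\to1$.

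Let $H$ be the event that a descendant of a finite gap of $A$ merges with the infinite gap by time $u'+\tau$. On $G$ no such merger can happen later. So $r'_s=r''_s$ on $G\setminus H$, by Lemma 4(b). On $G\cap H$, Lemma 13(b) gives
$$\mathcal R_s^{x-3m,\,u'+\tau}\le r'_s\le r''_s\le\mathcal R_s^{x+3m,\,u'+\tau}.$$
The two outer edges use only marks after time $u'+\tau$. By translation invariance,
$$\mathbb E\phi(r''_s-x)-\mathbb E\phi(r'_s-x)\le6m\,\mathbb P(H)+o(1).$$

We finish by showing that $\mathbb P(H)=o(1/m)$. On $G$, a gap of $\Xi$ that meets $[x-2m,x+2m]$ during $[u',u'+\tau]$ has no ancestor at time $u''=(u'-\tau)^+$. It is therefore a gap of $\Xi^{u''}$, and it comes within $3m$ of $r_{u''}$. Since $r_{u''}$ is independent of $\Xi^{u''}$, Lemma 13(a) shows that all these gaps have size less than $L_2$, outside an event of probability $o(1/m)$.

Outside another event of probability $o(1/m)$, the edge $r'$ makes at most $L_2^3$ jumps in $[u',u'+L_2^2]$. As in Lemma 13(b), any finite gap of $A$ that merges with the infinite gap must then lie to the right of $x+1-L_2^4$. The set $A$ has no finite gap there, so $H$ does not occur. ∎

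### 6.3 Closing Gaps at Every Scale

The recursion below is of the kind used by Gács in [13]. A large defect requires either two separate smaller defects, or one that fails to heal.

**Lemma 16.** *Let $(a_n,\sigma_n)$ be a sequence of parameters with the following two properties.*

*(i) There are $C_0,c_0>0$ such that $\limsup_nq(L)<C_0e^{-c_0L}$ for every $L\ge2$.*

*(ii) For every $B$ there is $\ell_0$ such that, for all large $n$, we have $a_n\ell^{-\sigma_n}\ge B/\ell$ for all $\ell\ge\ell_0$.*

*Then $\rho(\lambda_c)>0$ for all large $n$.*

*Proof.* Constants in this proof do not depend on $n$. Fix a power of two $s_*\ge\max(s_1,2^{64})$ such that $C_0e^{-c_0L}\le L^{-640}$ for all $L\ge s_*^{1/64}$.

*Step 1: a small boost creates a drift.* We claim there are constants $c_1,c_2,C_1,t_0$ for which the following holds when $n$ is large. Let $t\ge t_0$ be a power of two, and suppose all $s\in[s_*,t]$ are tame. Then there is $b^\circ\in\mathcal B$ with
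$$b^\circ\le\max\big(b,\lambda+c_1/\sqrt t\big),\qquad \mu(t)=c_2\sqrt t,\qquad w(t)\le C_1\sqrt t. \tag{16}$$

First take any $b'\in\mathcal B$ with $\mu(t)\ge0$. By subadditivity, $\mu(s)\ge0$ for all powers of two $s\le t$. Starting from $v(s_*)\le Cs_*$, (13) gives $v(s)\le C\sqrt s$ for powers of two in $[s_*,t]$. Then (14) gives
$$\Big|\frac{\chi(2s)}{2s}-\frac{\chi(s)}s\Big|\le Cs^{-1/8}.$$
Apply Lemma 15 at a fixed large power of two $s_0$. For $t\ge s_0$ and large $n$ we get
$$\chi(t)/t\ge s_0^{-1/10}-Cs_0^{-1/8}=:\kappa>0 .$$

Now take $b'=\max(b,\lambda+\varepsilon)$ with $\varepsilon=c_1/\sqrt t$. By Lemma 6 and monotonicity, both $\mu(t)$ and $\mu^\varepsilon(t)$ are non-negative. So (11) gives
$$\mu(t)\ge(c_1\kappa-Cc_1^2)\sqrt t\ge c_2\sqrt t,$$
where $c_1$ is small and $c_2=c_1\kappa/2$. Since $\mu(t)\le0$ when $\beta=1$, we can lower $\beta$ until $\mu(t)=c_2\sqrt t$. This defines $b^\circ$.

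For $b^\circ$, (13) gives $\mu(s)\le(s/t)\mu(t)+Cs^{1/8}\le C\sqrt s$ for powers of two in $[s_*,t]$. Apply (3) with a fixed large power of two $K_1$ to get
$$\frac{w(K_1s)}{\sqrt{K_1s}}\le C+\frac12\,\frac{w(s)}{\sqrt s}.$$
We iterate this from the bound $w(s)\le3s$ for $s\in[s_*,K_1s_*]$, and obtain (16).

*Step 2: healing a gap.* Let $L$ be a large power of two such that (16) holds for $t=L^2$. Let $K$ be a large power of two with $K^2\le L$, and put $x=KL/8$. With the rates $b^\circ$, let $G$ be the event that the edge $\mathcal R^{-x,0}$

- stays to the left of $-7L$ until time $7t$,
- stays to the right of $-2x$ until time $K^2t/2$, and
- is at least $0$ at time $K^2t/2$,

and that the mirror statements hold for $\mathcal L^{x,0}$.

The steps of the walk $S^{t,t^{1/8}}$ have mean at least $c_2L/2$. By (16) and Lemma 5 they have exponential tails on the scale $L$, as do the oscillations within each step. Hence (2), (12) and the standard exponential bounds for random walks give
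$$\mathbb P(G^c)\le CK^2\big(e^{-cK}+L^{-10}\big). \tag{17}$$
By its first requirement, $G$ is determined by marks outside $[-6L,6L]\times[0,7t]$.

*Step 3: the recursion.* Suppose in addition that $b(5KL)\ge\lambda+c_1/L$. We claim that
$$q(KL)\le CK^6q(L)^2+CK^5\big(e^{-cK}+L^{-10}\big)q(L). \tag{18}$$

Let $\Xi'$ be the process defining $B(KL)$. Call $(i,j)$ *bad* if $Q_{ij}$ contains the history of an $L$-minimal gap of $\Xi'$. There are at most $CK^3$ candidates. If two bad indices have $|i-i'|>4$ or $|j-j'|>2$, then two independent translates of $B(L)$ occur. This gives the first term of (18).

Otherwise, fix a bad index $(i,j)$, and move the space-time origin to $(iL,(j-3)t)$. All $L$-minimal gaps now lie in $[-6L,6L]\times[t,7t]$. In these coordinates $G$ is independent of $B_{ij}$. By (17), it suffices to show that on $G$ no gap reaches size $KL$.

Take a gap of size at least $L$. Follow any point of its history forward until the size first reaches $L$. This shows that the point lies within distance $L$ and time $t$ of an $L$-minimal gap or of a descendant of one. So the history begins after the new time $0$. By Lemma 4, it is unchanged if we restart $\Xi'$ from $\mathbb Z$ at that time.

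The restarted process has no gap longer than $5KL$, so it also follows the rates $\max(b,\lambda+c_1/L)$. It therefore contains the two half line processes in the definition of $G$. On $G$, the $L$-minimal gaps lie between their edges. The descendants of these gaps then stay in $(-2x,2x)$ and close by time $K^2t/2$. The history thus has width at most $KL/2+2L$ and duration at most $K^2t/2$. Its size is less than $KL$, which proves (18).

*Step 4: induction.* Choose $K$, and then a large power of two $L_0\ge K^2$, so that for $L\ge L_0$, (18) and $q(L)\le L^{-640}$ imply $q(KL)\le(KL)^{-640}$. By (ii) and $\lambda\ge1$, we may also assume that $b(5KL)\ge\lambda+c_1/L$ for all $L\ge L_0$ and all large $n$. Put $L_k=K^kL_0$.

By (i), for large $n$ we have $q(L)\le L^{-640}$ whenever $s_*^{1/64}\le L\le L_0$. Suppose the same bound holds at $L_1,\dots,L_k$. For each $s\in[s_*,L_k^2]$, the interval $[s^{1/64},s^{1/32}]$ contains one of these values of $L$, so $s$ is tame. Steps 1 to 3 then give the bound at $L_{k+1}$. Hence $q(L_k)\le L_k^{-640}$ for all $k$.

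If $0$ lies in a gap of $\Xi_t$ with size in $[L_k,L_{k+1})$, then one of at most $CK^3$ translates of $B(L_k)$ occurs. Therefore, for every $t$,
$$\mathbb P\big(\Xi_t\cap[-L_0,L_0]=\emptyset\big)\le CK^3\sum_{k\ge0}L_k^{-640}\le\frac12,$$
provided $L_0$ was chosen large. This gives $\rho(\lambda_c)>0$. ∎

### 6.4 Proof of Theorems 2 & 3

*Proof of Theorem 2.* It suffices to check the hypotheses of Lemma 16 for any sequence with $a_n\to\infty$ and $\sigma_n\le1$. Property (ii) is immediate. A new gap closes at rate $2b(1)\ge2a_n$ and grows at rate $2$. The expected number of recovery marks in $Q(L)$ does not depend on $n$. Hence $q(L)\to0$ for each $L\ge2$, which gives (i). ∎

*Proof of Theorem 3.* Fix $a>0$. It suffices to check the hypotheses of Lemma 16 for any sequence $\sigma_n\to0$ along which $\lambda_c(a,\sigma_n)$ converges to some $\lambda_e\in[1,2]$. Property (ii) is again immediate.

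The rate functions converge pointwise to that of the boundary modified contact process with rate $\lambda_i=(1+a)\lambda_e$ at finite gaps and $\lambda_e$ at infinite ones. Let $\xi$ be this process started from $(-\infty,0]$. By Lemma 6 and continuity, $\mathbb E\max\xi_t\ge0$ for all $t$.

We show that $\lambda_i>\lambda_{cp}$, using the computation in [15, Section 6.4]. Let $F_t(A)$ be the expected right edge at time $t$ of the standard contact process with rate $\lambda_i$ started from $A$. The generators of this process and of $\xi$ differ only in the infection at the edge. So Lemma 1(b) gives
$$\frac d{ds}\,\mathbb EF_{t-s}(\xi_s)\le-(\lambda_i-\lambda_e).$$
Integrating, we get $F_t((-\infty,0])\ge a\lambda_et$. By Lemma 1(c), $\lambda_i>\lambda_{cp}$.

For fixed $L$, the probability $q(L)$ converges to its value for this supercritical contact process. We bound that value by considering the two ways in which a gap can be $L$-minimal.

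First suppose its history has width at least $L$. Then it contains sites on both sides of some interval of $L-2$ sites. A history cannot lie on both sides of an infection path, so the contact process on this interval dies out by time $2L^2$. Let $\pi$ be the probability of this for a given interval. By repeated trials, the mean extinction time is at most $2L^2/\pi$. So $\pi\le CL^2e^{-cL}$ by Lemma 1(c).

Now suppose its history has duration $L^2$ and begins in $[j,j+1)$, for an integer $0\le j\le2L^2$. By Lemma 4 it is unchanged if we restart from $\mathbb Z$ at time $j$. Outside an event of probability $Ce^{-cL}$, the edge $\mathcal R^{-3L,j}$ stays to the left of $-2L$ until time $j+1$. It then remains to the left of the oldest line of ancestors, and is at most $2L$ at time $j+L^2$. By Lemma 1(c) this has probability at most $Ce^{-cL^2}$.

A union bound over the intervals and over $j$ gives $\lim_nq(L)\le Ce^{-cL}$. This is property (i), and the theorem follows. ∎
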